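\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Simple Weight Polytopes and Trees of Transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(W,S)$ be a finite Weyl group and let $\lambda$ be a dominant vector with
stabilizer $W_J$. Renner determined the subsets $J\subseteq S$ for which the convex
hull of $W\lambda$ is a simple polytope. We give a short proof of his theorem by
linear algebra. If the polytope is simple, then the edges at $\lambda$ form a basis
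on which the elements of $J$ act as transpositions. The simple roots become the
arrows of a tree, and the obtuse angles between them force this tree to consist of
paths issuing from one point. Read backwards, the same picture proves the converse.
The argument needs neither algebraic monoids, nor the face lattice, nor the
classification of Dynkin diagrams, and it applies to every finite reflection group.
\end{abstract}

\section*{Introduction}

Let $(W,S)$ be a Weyl group, let $\lambda$ lie in the Weyl chamber, and put
\[
\mathscr{P}_\lambda=\mathrm{Conv}(W\lambda),\qquad J=\{s\in S\mid s\lambda=\lambda\}.
\]
When $J$ is empty, $\mathscr{P}_\lambda$ is a permutohedron and is simple. When
$\lambda$ lies on a wall, it may be simple, like the cube, or not, like the
octahedron. The answer decides whether the torus embedding $X(J)$ of
$\mathscr{P}_\lambda$ is rationally smooth.

The faces of these polytopes were described by Putcha and Renner \cite{PR}, by
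Maxwell \cite{Max} and by Vinberg \cite{V}. Voskresenski\u{\i} and Klyachko
\cite{VK} found the smooth Fano varieties among the $X(J)$. Dabrowski \cite{Dab}
realized $X(J)$ as the closure of a generic torus orbit in a flag variety, and
Montagard and Rittatore \cite{MR} found those that are Gorenstein Fano.

Renner \cite[Theorem 3.2]{R} characterized the sets $J$ for which
$\mathscr{P}_\lambda$ is simple. His proof, the only one known to us, counts the
edges at $\lambda$. The theory of $\mathscr{J}$-irreducible monoids supplies the
$W_J$-orbits of edges and their stabilizers, so that the number of edges becomes a
sum of products of indices of parabolic subgroups. This sum is compared with $|S|$
by means of the inequality $[W_C:W_{C\setminus\{t\}}]\geq |C|+1$ for connected $C$,
whose cases of equality are quoted as known. One can replace the monoids by the
results of \cite{Max} or \cite{V}, but the count and the inequality remain.

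In this paper we prove the theorem without determining the edges beforehand and
without computing any index. About $\mathscr{P}_\lambda$ we use little more than
that $W_J$ preserves it and that $\lambda$ is its highest point. Section
\ref{cone.sec} records these facts. The proof is in Section \ref{simple.sec}; see
Theorem \ref{main.thm}, and Corollary \ref{list.cor} for the resulting list.
Section \ref{descent.sec}, on which the proof does not depend, recovers Renner's
description of the descent system.

The theorem is Renner's, and only its proof and its extension to
non-crystallographic groups are offered as new. One ingredient is old: a reflection
that permutes a basis is a transposition. Weyl groups that permute the generators
of a cone, and are therefore products of symmetric groups, occur in Timashev's
smoothness criterion for group compactifications \cite{T} and in Renner's work on
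rationally smooth monoids \cite{R2}. It is also classical to draw transpositions as
edges of a graph. What we add is to draw the elements of $S\setminus J$ in the same
graph, as arrows leaving the origin. All of Renner's conditions can then be read off
at once.

\section{The Cone at a Vertex}\label{cone.sec}

Let $V$ be a Euclidean space of dimension $n$, and let $W$ be a finite reflection
group of rank $n$ on $V$ with simple reflections $S$. For a Weyl group, $V$ is the
real span of the roots. The simple roots $\alpha_s$, $s\in S$, form a basis of $V$,
and for $s\neq t$ the angle between $\alpha_s$ and $\alpha_t$ is $\pi-\pi/m_{st}$,
where $m_{st}$ is the order of $st$. Thus $(\alpha_s,\alpha_t)\leq 0$. We call $s$
and $t$ {\bf neighbours} if $(\alpha_s,\alpha_t)<0$, that is, if $st\neq ts$. This
makes $S$ into a graph. The lengths of the $\alpha_s$ play no role, and we shall
rescale them by positive factors when convenient.

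Fix $\lambda\in V$ with $(\lambda,\alpha_s)\geq 0$ for all $s\in S$, and define
$\mathscr{P}_\lambda$ and $J$ as above. Let $Q$ be the convex cone generated by the
simple roots. We recall from \cite[\S1.12]{H} that the stabilizer of $\lambda$ is
$W_J=\langle J\rangle$, and that $\lambda-w\lambda\in Q$ for all $w\in W$.

Since $W\lambda$ lies on a sphere, it is the set of vertices of
$\mathscr{P}_\lambda$. The {\bf cone at $\lambda$} is the convex cone $K$ generated
by
\[
\{\lambda-w\lambda\mid w\in W\}.
\]
As for any vertex of a polytope, $\dim K=\dim\mathscr{P}_\lambda$, the extreme rays
of $K$ generate $K$, and they correspond bijectively to the edges of
$\mathscr{P}_\lambda$ at $\lambda$.

\begin{lemma}\label{cone.lem}
The cone $K$ has the following properties.
\begin{enumerate}
\item[(a)] $K$ is stable under $W_J$.
\item[(b)] $K\subseteq Q$.
\item[(c)] If $s\in S\setminus J$, then $\alpha_s$ generates an extreme ray of $K$.
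\end{enumerate}
\end{lemma}
\begin{proof}
For $u\in W_J$ we have $u(\lambda-w\lambda)=\lambda-uw\lambda$, which gives (a).
Part (b) was recalled above. If $s\notin J$, then $\lambda-s\lambda$ is a positive
multiple of $\alpha_s$. So the ray through $\alpha_s$ lies in $K$, and it is extreme
in $K$ because it is extreme in $Q$.
\end{proof}

A connected component of $S$ that is contained in $J$ fixes $W\lambda$ pointwise.
Deleting it from $S$ does not change $\mathscr{P}_\lambda$. We therefore assume from
now on that
\begin{equation}\label{star.eq}
\text{no connected component of $S$ is contained in $J$.}\tag{$*$}
\end{equation}
For irreducible $W$ this just says that $\lambda\neq 0$.

\begin{lemma}\label{dim.lem}
$\dim\mathscr{P}_\lambda=n$.
\end{lemma}
\begin{proof}
The span $U$ of $K$ is $W_J$-stable and contains $\alpha_s$ for $s\notin J$. If
$\alpha_r\in U$ and $t\in J$ is a neighbour of $r$, then $U$ contains
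$t\alpha_r-\alpha_r$, which is a nonzero multiple of $\alpha_t$. By \eqref{star.eq},
$U$ contains every simple root.
\end{proof}

\begin{remark}
Condition \eqref{star.eq} is tacit in \cite[Theorem 3.2]{R}. It holds for the type
$J$ of any $\mathscr{J}$-irreducible monoid, since the identity element corresponds
to the subset $S$ in \cite[Theorem 1.2]{R}. It cannot be omitted: for $\lambda=0$
the polytope is a point, which is simple but does not have $|S|$ edges.
\end{remark}

\section{Strings and Simple Polytopes}\label{simple.sec}

A polytope of dimension $n$ is {\bf simple} if every vertex lies on exactly $n$
edges. Following \cite{R}, we call $J$ {\bf combinatorially smooth} if
$\mathscr{P}_\lambda$ is simple. It is convenient to have a name for the shape that
Renner's conditions describe.

\begin{definition}\label{string.def}
A {\em string} is a sequence $(t_0,t_1,\dots,t_m)$ of distinct elements of $S$, with
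$m\geq 0$, such that
\begin{enumerate}
\item[(i)] $t_0\notin J$ and $t_1,\dots,t_m\in J$;
\item[(ii)] for $1\leq i\leq m$, the neighbours of $t_i$ in $S$ are exactly
$t_{i-1}$ and, if $i<m$, $t_{i+1}$;
\item[(iii)] $t_it_{i+1}$ has order $3$ for $1\leq i<m$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main.thm}
Let $W$ be a finite reflection group, and let $\lambda$ satisfy \eqref{star.eq}. The
following are equivalent.
\begin{enumerate}
\item $\mathscr{P}_\lambda$ is simple.
\item The vertex $\lambda$ lies on exactly $|S|$ edges.
\item The set $J$ satisfies both of these conditions.
  \begin{enumerate}
  \item Each $s\in S\setminus J$ has at most one neighbour in $J$. If $t$ is such a
  neighbour, then the connected component of $J$ containing $t$ is of type $A$, and
  $t$ is an end node of it.
  \item For each connected component $C$ of $J$, exactly one element of
  $S\setminus J$ has a neighbour in $C$.
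  \end{enumerate}
\item $S$ is a disjoint union of strings.
\end{enumerate}
\end{theorem}
\begin{proof}
Statements {\em 1} and {\em 2} are equivalent because
$\dim\mathscr{P}_\lambda=|S|$ and $W$ is transitive on the vertices.

Statement {\em 4} is a rewording of {\em 3}. Given {\em 3}, follow each
$s\in S\setminus J$ by the component of $J$ adjacent to it, if there is one, listed
from the neighbour of $s$ onward. These sequences are strings, and they partition
$S$. Given {\em 4}, the components of $J$ are the nonempty sets
$\{t_1,\dots,t_m\}$, and the only pairs of neighbours between $S\setminus J$ and $J$
are the pairs $t_0,t_1$. This yields {\em 3}.

\medskip
{\em 2 implies 4.} The unit vectors on the $n$ extreme rays of $K$ span $V$. So they
form a basis $E$, and $W_J$ permutes this basis. To each $r\in S$ we attach an arrow
$r^-\to r^+$ between two points of $E\cup\{0\}$, in such a way that $r^+-r^-$ is a
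positive multiple of $\alpha_r$.
\begin{itemize}
\item If $s\notin J$, then some element $s^+$ of $E$ is a positive multiple of
$\alpha_s$, by Lemma \ref{cone.lem}(c). We put $s^-=0$.
\item If $t\in J$, then $t$ has trace $n-2$, so it fixes $n-2$ elements of $E$ and
interchanges the other two. Their difference is a multiple of $\alpha_t$, and we
name them $t^-$ and $t^+$ so that the sign is right.
\end{itemize}
We now have $n$ arrows on $n+1$ points. A cycle, whatever the directions of its
arrows, would give a linear relation among the simple roots. Hence the arrows form a
tree. In particular, two arrows share at most one point.

Let $t\in J$. The linear form $(\alpha_t,\,\cdot\,)$ is positive at $t^+$ and
negative at $t^-=t(t^+)$. It vanishes at the other points of $E\cup\{0\}$, since $t$
fixes them. Evaluating it on $r^+-r^-$, for any $r\in S$ other than $t$, we find
\[
(\alpha_t,\alpha_r)\;
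\begin{cases}
=0 & \text{if the arrows $t$ and $r$ are disjoint,}\\
<0 & \text{if the head of one is the tail of the other,}\\
>0 & \text{if they have the same head or the same tail.}
\end{cases}
\]
The last case cannot occur for simple roots. Two arrows from $S\setminus J$ meet
only at $0$. So at each point of $E$ at most one arrow enters and at most one
leaves. The tree is therefore a union of directed paths that start at $0$ and are
otherwise disjoint:
\[
0\xrightarrow{\;t_0\;}\bullet\xrightarrow{\;t_1\;}\bullet\;\cdots\;\bullet
\xrightarrow{\;t_m\;}\bullet
\]
The labels along each path form a string. Property (i) holds because the arrows at
$0$ are exactly those from $S\setminus J$. Property (ii) follows from the signs
displayed above. Property (iii) holds because, for $1\leq i<m$, the product
$t_it_{i+1}$ acts on the basis $E$ as a $3$-cycle.

\medskip
{\em 4 implies 2.} In each string with $m\geq 1$, scale
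$\alpha_{t_1},\dots,\alpha_{t_m}$ to have squared length $2$, and then scale
$\alpha_{t_0}$ so that $(\alpha_{t_0},\alpha_{t_1})=-1$. By (iii) we now have
$(\alpha_{t_{i-1}},\alpha_{t_i})=-1$ for $1\leq i\leq m$. For every string put
\[
e_i=\alpha_{t_0}+\alpha_{t_1}+\dots+\alpha_{t_i},\qquad 0\leq i\leq m.
\]
Taken over all the strings, these vectors form a basis $E$ of $V$. By (ii), for
$i\geq 1$ the inner product of $\alpha_{t_i}$ is $-1$ with $e_{i-1}$, is $1$ with
$e_i$, and is $0$ with every other element of $E$. So $t_i$ interchanges $e_{i-1}$
and $e_i$ and fixes the rest of $E$. Since $e_0\in K$ and $K$ is $W_J$-stable, it
follows that $E\subseteq K$.

Now let $x\in K$, and let $c$ be its $e_i$-coordinate in the basis $E$. Then $c$ is
the $e_m$-coordinate of $y=t_m\cdots t_{i+1}x\in K$, where $y=x$ if $i=m$. But $e_m$
is the only element of $E$ that involves $\alpha_{t_m}$. So $c$ is also the
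coefficient of $\alpha_{t_m}$ when $y$ is written in simple roots, and $c\geq 0$
because $K\subseteq Q$. Thus $K$ is the cone generated by the basis $E$, and it has
exactly $n$ extreme rays.
\end{proof}

\begin{example}
Let $W$ be of type $H_3$, with $s_1s_2$ of order $5$ and $s_2s_3$ of order $3$. For
$J=\{s_2,s_3\}$ the sequence $(s_1,s_2,s_3)$ is a string, because the order of
$t_0t_1$ is unrestricted. The polytope is the dodecahedron. For $J=\{s_1,s_2\}$ the
sequence $(s_3,s_2,s_1)$ violates (iii), and the polytope is the icosahedron.
\end{example}

The graph of an irreducible finite reflection group is either a path or consists of
three arms attached to a branch node. The arms have $(n-3,1,1)$ nodes in type $D_n$
and $(n-4,2,1)$ nodes in type $E_n$. So the theorem gives the following list.

\begin{corollary}\label{list.cor}
Let $W$ be irreducible. The combinatorially smooth proper subsets $J\subset S$ are
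as follows.
\begin{enumerate}
\item If $S$ is a path, then $J$ consists of its first $a$ and its last $b$ nodes,
where $a,b\geq 0$. Each of these two segments is empty or of type $A$, and
\[
a+b\leq n-1\ \text{ if } ab=0,\qquad a+b\leq n-2\ \text{ if } ab\neq 0.
\]
\item If $S$ has arms with $p_1,p_2,p_3$ nodes, then $J$ consists of the outermost
$a_k$ nodes of the $k$th arm, for $k=1,2,3$. Here $0\leq a_k\leq p_k$, and $a_k=p_k$
for at most one $k$.
\end{enumerate}
\end{corollary}
\begin{proof}
By (ii), a string with $m\geq 1$ finishes at an end node of $S$, and none of
$t_1,\dots,t_m$ is a branch node. So $J$ must be a union of segments running inward
from end nodes and avoiding any branch node, and by (iii) these have type $A$. Such
a union satisfies statement {\em 4} of the theorem exactly when each segment is
followed by a node $t_0\notin J$ and these nodes are distinct. The stated
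inequalities express this.
\end{proof}

\begin{remark}
Corollary \ref{list.cor} is \cite[Corollary 3.5]{R}, with types $H_3$, $H_4$ and
$I_2(p)$ included. It gives $12$, $17$ and $22$ subsets for $E_6$, $E_7$ and $E_8$.
The list for $E_8$ in the arXiv version of \cite{R} needs one correction. There
$s_1,\dots,s_7$ is a path and $s_8$ is joined to $s_5$. The listed set
$\{s_1,s_2,s_5,s_6\}$ contains the branch node and should be removed, while
$\{s_1,s_2,s_3,s_7,s_8\}$ should be added.
\end{remark}

\begin{remark}
The projective toric variety of a rational polytope is rationally smooth if and only
if the polytope is simple; see \cite{B}. For a Weyl group, the conditions of Theorem
\ref{main.thm} are therefore also equivalent to the rational smoothness of $X(J)$.
\end{remark}

\section{Edges and the Descent System}\label{descent.sec}

Let $W^J$ be the set of shortest representatives of the cosets $wW_J$. Renner's
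{\bf descent system} is the pair $(W^J,S^J)$, where
\[
S^J=\bigcup_{s\in S\setminus J}S^J_s,\qquad S^J_s=W_JsW_J\cap W^J.
\]
Its link with the polytope \cite[Proposition 2.16]{R} also follows from Lemma
\ref{cone.lem}. The argument below rests on the fact that the dual cone of $K$ is a
union of $W_J$-translates of the Weyl chamber, for which see \cite{Dab,MR}.

\begin{proposition}\label{edges.prop}
The map $r\mapsto[\lambda,r\lambda]$ is a bijection from $S^J$ onto the set of edges
of $\mathscr{P}_\lambda$ at $\lambda$.
\end{proposition}
\begin{proof}
By Lemma \ref{cone.lem}, each vector $u\alpha_s$ with $u\in W_J$ and $s\notin J$
generates an extreme ray of $K$. Suppose that $y\in V$ has nonnegative inner product
with all these vectors. Choose $v\in W_J$ with $(vy,\alpha_t)\geq 0$ for all
$t\in J$, as we may by \cite[\S1.12]{H} applied to $W_J$. For $s\notin J$ we also
have $(vy,\alpha_s)=(y,v^{-1}\alpha_s)\geq 0$. So $vy$ is nonnegative on
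$Q\supseteq K=vK$, and hence $y$ is nonnegative on $K$. By duality the $u\alpha_s$
generate $K$, so they give all of its extreme rays.

The vector $\lambda-us\lambda$ is a positive multiple of $u\alpha_s$, and a line
meets a sphere in at most two points. Hence the edge belonging to $u\alpha_s$ is
$[\lambda,us\lambda]$. Finally, $r\mapsto r\lambda$ is a bijection from $W^J$ to
$W\lambda$ that carries $S^J_s$ onto $W_Js\lambda$.
\end{proof}

We obtain the criterion and the formula of \cite[Proposition 4.1 and Theorem 4.2]{R}.

\begin{corollary}
The set $J$ is combinatorially smooth if and only if $|S^J|=|S|$. In that case, if
$(t_0,\dots,t_m)$ is the string with $t_0=s$, then
\[
S^J_s=\{t_0,\;t_1t_0,\;\dots,\;t_m\cdots t_1t_0\}.
\]
\end{corollary}
\begin{proof}
The first assertion combines Theorem \ref{main.thm} and Proposition
\ref{edges.prop}. For the second, write $\lambda-s\lambda=ce_0$ with $c>0$, in the
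notation of the last part of the proof of Theorem \ref{main.thm}. The $W_J$-orbit of
$e_0$ is $\{e_0,\dots,e_m\}$. So $W_Js\lambda$ consists of the points
$\lambda-ce_i=t_i\cdots t_1t_0\lambda$. If $w\lambda=\lambda-ce_i$, then every word
for $w$ contains each of $t_0,\dots,t_i$, because $e_i$ involves each of their
roots. Hence $t_i\cdots t_1t_0$ is shortest in its coset.
\end{proof}

\begin{example}
Let $W$ be of type $A_n$, $n\geq 3$, and let $J=\{s_3,\dots,s_n\}$. The strings are
$(s_1)$ and $(s_2,\dots,s_n)$, and the tree consists of two paths from $0$, of
lengths $1$ and $n-1$. With roots of equal length,
\[
K=\Bigl\{\sum_i x_i\alpha_{s_i}\Bigm| x_1\geq 0,\ \ x_2\geq x_3\geq\dots\geq x_n\geq 0\Bigr\},
\]
and $S^J=\{s_1\}\cup\{s_2,\;s_3s_2,\;\dots,\;s_n\cdots s_3s_2\}$.
\end{example}

\end{document}
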